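\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}'(Q)}
\newcommand{\Hb}{\overline{H}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\capp}{\operatorname{cap}_p}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Renormalized solutions with measure data: a short proof]{A short existence proof for renormalized solutions of parabolic equations with general measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear parabolic equations, renormalized solutions, parabolic capacity, measure data}
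\subjclass[2020]{35K55, 35K92, 35R06}

\begin{abstract}
We give a short proof of Petitta's existence theorem for renormalized solutions of problems modelled on
$$
\begin{cases}
u_t-\Delta_p u=\mu & \text{in } Q=(0,T)\times\Omega,\\
u=0 & \text{on } (0,T)\times\partial\Omega,\\
u(0)=u_0 & \text{in } \Omega,
\end{cases}
$$
with $\mu$ an arbitrary bounded signed measure on $Q$ and $u_0\in L^1(\Omega)$. Strong convergence of truncates is not needed. Instead, we show that the error made by a limit of approximate solutions in the renormalized equation is a measure which is carried by a set of zero capacity and charges no such set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and a bounded open set $\Omega\subset\R^N$, $N\ge2$, and write $Q=(0,T)\times\Omega$. This note concerns the problem
\begin{equation}\label{base}
\begin{cases}
u_t-\dive a(t,x,\nabla u)=\mu & \text{in } Q,\\
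u=0 & \text{on } (0,T)\times\partial\Omega,\\
u(0)=u_0 & \text{in } \Omega,
\end{cases}
\end{equation}
for a strictly monotone field $a$ modelled on $|\xi|^{p-2}\xi$, a bounded measure $\mu$ and $u_0\in L^1(\Omega)$.

For data in the dual of the energy space, \eqref{base} is covered by the theory of monotone operators \cite{L}. For measure data, distributional solutions were constructed in \cite{BG,BDGO}. That class is too large for uniqueness, and this led to renormalized and entropy solutions, first for $L^1$ data \cite{BM,Pr}, then for measures which vanish on sets of zero parabolic capacity \cite{DPP}. Petitta \cite{Pe} extended the notion of renormalized solution to all bounded measures, on the pattern of the elliptic theory of \cite{DMOP}, and proved that such a solution exists.

The core of the proof in \cite{Pe} is the strong convergence, in the energy space, of the truncates of the approximate solutions. It is obtained from separate estimates near to and far from the singular set, with the Landes time regularization and a double family of capacitary cut-off functions. Bidaut-V\'eron and Nguyen \cite{BN} recovered the result from a stability theorem, again through the strong convergence of truncates.

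The idea of avoiding that convergence by studying the measures generated by the truncates is not new. Malusa \cite{Ma} carried it out for elliptic equations, and Petitta, Ponce and Porretta \cite{PPP} for parabolic equations with diffuse data. The work closest to ours is that of Petitta and Porretta \cite{PP}, who allow a singular part. They treat nonnegative data and a different notion of solution, so their result does not contain the theorem of \cite{Pe}. Their proof uses capacitary estimates on level sets, equidiffuse sequences and the cut-off functions of \cite{Pe}.

We prove the theorem of \cite{Pe}, with the same hypotheses and the same definition, by the following argument. After a translation the equation reads $v_t-\dive\sigma=f+\mu_s$, where $f\in L^1(Q)$ and $\mu_s$ is the singular part of $\mu$. Let $v$ be a limit of solutions with bounded data. For $S'$ compactly supported we must show that the \emph{defect}
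$$
D=S(v)_t-\dive(S'(v)\sigma)+S''(v)\,\sigma\cdot\nabla v-S'(v)f
$$
is zero. We do not try to pass to the limit in the product $\sigma\cdot\nabla v$. We pass to the limit in the equation of a smooth truncate at a high level $n$, keeping that product inside an unidentified measure, which is asymptotically at most $2|\mu_s|$. Then we apply $S$ to the \emph{limit} equation, by ordinary mollification. Since $D$ does not depend on $n$, this gives
$$
|D|\le 2\|S'\|_\infty|\mu_s| .
$$
But a measure of the form of $D$ cannot charge a set of zero capacity. Hence $D=0$.

This domination of the defect is the new step. It replaces the strong convergence of truncates and the splitting near to and far from the singular set. No Landes regularization, quasi-continuous representative or capacitary estimate on solutions is needed. The other ingredients are known. Renormalization by mollification goes back to DiPerna and Lions \cite{DL}, Lemma \ref{diffuse} is \cite[Proposition 3.1]{PPP}, and the test functions of Section \ref{s4} are those of \cite{BG,B6,DMOP,Pe}. We prove all of these in the form we need. Apart from textbook facts, we quote only the decomposition of measures on which the definition itself rests, the solvability of the variational problem, and Simon's compactness theorem. The stability theorem of \cite{BN} and the other results of \cite{Pe} are not addressed here.

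Section \ref{s2} deals with capacity, and Section \ref{s3} contains the definition and the statement. The approximate solutions are studied in Section \ref{s4}. In Section \ref{s5} we show that the defect vanishes, and in Section \ref{s6} we complete the proof.

\section{Parabolic capacity and measures}\label{s2}

As in \cite{Pe}, we assume throughout that
\begin{equation}\label{range}
p>\frac{2N+1}{N+1},\qquad\text{that is,}\qquad q_*:=p-\frac{N}{N+1}>1 .
\end{equation}
In particular $W^{1,p}_0(\Omega)\subset L^2(\Omega)$. Let $X=L^p(0,T;W^{1,p}_0(\Omega))$, normed by $\|\nabla w\|_{L^p(Q)}$, let $X'=L^{p'}(0,T;W^{-1,p'}(\Omega))$ be its dual, and set
$$
W=\{w\in X: w_t\in X'\},\qquad \|w\|_W=\|w\|_X+\|w_t\|_{X'} .
$$
Recall that $W\subset C([0,T];L^2(\Omega))$. The symbols $\nabla$ and $\dive$ act on $x$ only, and Lebesgue measure is omitted from integrals. We write $M(Q)$ for the bounded signed Radon measures on $Q$, and $C^1(\overline Q)$ for the restrictions to $\overline Q$ of functions in $C^1(\R^{N+1})$.

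The \emph{parabolic $p$-capacity} of an open set $U\subset Q$ is
$$
\capp(U)=\inf\{\|\psi\|_W:\ \psi\in W,\ \psi\ge\chi_U \text{ a.e. in } Q\},
$$
and that of a Borel set is the infimum of the capacities of the open sets containing it. (The norm used in \cite{DPP,Pe} is equivalent to ours, so the null sets are the same.) A measure is \emph{diffuse} if it vanishes on every Borel set of zero capacity. The following result is needed in order to define renormalized solutions.

\begin{theorem}[\cite{FST,DPP}]\label{dec}
Every $\mu\in M(Q)$ is uniquely the sum of a diffuse measure $\mu_0$ and of a measure $\mu_s$ concentrated on a Borel set $E$ with $\capp(E)=0$. Moreover, there are $f\in L^1(Q)$, $G\in L^{p'}(Q)^N$ and $g\in X$ such that
$$
\int_Q\vp\,d\mu_0=\int_Q\big(f\vp+G\cdot\nabla\vp-g\vp_t\big)\qquad\text{for all }\vp\in C_c^\infty([0,T]\times\Omega).
$$
\end{theorem}

We call $(f,G,g)$ a \emph{decomposition} of $\mu_0$, and write $\mu_s=\mu_s^+-\mu_s^-$ for the Jordan decomposition of $\mu_s$. Capacity enters our argument only through the next lemma. Both its statement and the idea of its proof come from \cite[Proposition 3.1]{PPP}.

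\begin{lemma}\label{diffuse}
Let $D\in M(Q)$ satisfy $D=z_t-\dive F+w$ in $\DD$, where $z\in X\cap L^\infty(Q)$, $F\in L^{p'}(Q)^N$ and $w\in L^1(Q)$. Then $|D|(E)=0$ for every Borel set $E$ of zero capacity.
\end{lemma}

\begin{proof}
By inner regularity it is enough to show that $D(K)=0$ for every compact $K\subset E$. Take an open set $O$ with $K\subset O\subset Q$, and $\zeta\in C_c^\infty(O)$ with $\chi_K\le\zeta\le1$.

There are functions $\psi\in W$ of arbitrarily small norm, each at least $1$ a.e.\ in some neighbourhood of $K$. Write $\psi_t=\dive\Psi$ with $\|\Psi\|_{L^{p'}}=\|\psi_t\|_{X'}$, and mollify $\psi$ and $\Psi$ in $(t,x)$ with a small radius. This gives functions $\psi_m,\Psi_m$, smooth near $\supp\zeta$, with $(\psi_m)_t=\dive\Psi_m$ there, $\psi_m\ge1$ on $K$, and
$$
\psi_m,\ \nabla\psi_m\to0\ \text{ in } L^p(\supp\zeta),\qquad \Psi_m\to0\ \text{ in } L^{p'}(\supp\zeta).
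$$
Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\vp_m=\zeta\,\theta(\psi_m)$. Then
$$
\int_Q\vp_m\,dD=\int_Q\Big(-z\zeta_t\,\theta(\psi_m)+\Psi_m\cdot\nabla\big(z\zeta\,\theta'(\psi_m)\big)+F\cdot\nabla\vp_m+w\vp_m\Big).
$$
The right-hand side tends to zero. Indeed, on $\supp\zeta$ the functions $\theta(\psi_m)$ are bounded and tend to zero in measure, $\nabla\vp_m\to0$ in $L^p$, and $\nabla(z\zeta\theta'(\psi_m))$ is bounded in $L^p$ because $z$ is bounded. Since $\chi_K\le\vp_m\le\chi_O$, it follows that $|D(K)|\le|D|(O\setminus K)$. By outer regularity, $D(K)=0$.
\end{proof}

\section{Assumptions, renormalized solutions and main result}\label{s3}

The field $a:Q\times\R^N\to\R^N$ is a Carath\'eodory function such that, for a.e.\ $(t,x)$ and all $\xi\ne\xi'$,
\begin{gather}
a(t,x,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{a1}\\
|a(t,x,\xi)|\le\beta\big(b(t,x)+|\xi|^{p-1}\big),\label{a2}\\
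\big(a(t,x,\xi)-a(t,x,\xi')\big)\cdot(\xi-\xi')>0,\label{a3}
\end{gather}
with $\alpha,\beta>0$ and $0\le b\in L^{p'}(Q)$. We set $T_k(s)=\max(-k,\min(k,s))$, and write $\overline J(s)=\int_0^sJ$ for the primitive of a real function $J$. If $J$ is Lipschitz, $J'(v)\nabla v$ stands as usual for $\nabla J(v)$. We recall that $\nabla v=0$ a.e.\ on each level set of $v$.

\begin{definition}[\cite{Pe}]\label{def}
A measurable function $u$ is a \emph{renormalized solution} of \eqref{base} if, for some decomposition $(f,G,g)$ of $\mu_0$, the function $v=u-g$ has the following properties.

(i) $v\in L^\infty(0,T;L^1(\Omega))\cap L^q(0,T;W^{1,q}_0(\Omega))$ for $1\le q<q_*$, and $T_k(v)\in X$ for all $k>0$.

(ii) If $S\in W^{2,\infty}(\R)$, $S(0)=0$ and $S'$ has compact support, and if $\vp\in W\cap L^\infty(Q)$ and $\vp(T)=0$, then
\begin{multline}\label{ren}
-\int_\Omega S(u_0)\vp(0)-\int_0^T\langle\vp_t,S(v)\rangle+\int_QS'(v)\,a(t,x,\nabla u)\cdot\nabla\vp\\
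+\int_QS''(v)\,a(t,x,\nabla u)\cdot\nabla v\;\vp=\int_QfS'(v)\vp+\int_QG\cdot\nabla\big(S'(v)\vp\big).
\end{multline}

(iii) For every $\vp\in C(\overline Q)$ and both choices of sign,
\begin{equation}\label{rec}
\lim_{n\to\infty}\frac1n\int_{\{n\le\pm v<2n\}}a(t,x,\nabla u)\cdot\nabla v\;\vp=\int_Q\vp\,d\mu_s^\pm .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Under \eqref{range} and \eqref{a1}--\eqref{a3}, problem \eqref{base} has a renormalized solution for every $\mu\in M(Q)$ and every $u_0\in L^1(\Omega)$. The decomposition of $\mu_0$ may be prescribed arbitrarily.
\end{theorem}

From now on $(f,G,g)$ is fixed. We absorb $G$ and $g$ into the operator by setting
$$
\tilde a(t,x,\xi)=a\big(t,x,\xi+\nabla g(t,x)\big)-G(t,x).
$$
This field satisfies \eqref{a3}. By \eqref{a1}, \eqref{a2} and Young's inequality, there are constants $c,C>0$ and nonnegative functions $h\in L^1(Q)$, $\tilde b\in L^{p'}(Q)$ such that
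\begin{equation}\label{at}
\tilde a(t,x,\xi)\cdot\xi+h\ge c|\xi|^p,\qquad|\tilde a(t,x,\xi)|\le\tilde b+C|\xi|^{p-1}.
\end{equation}
Below, $C$ denotes various constants depending only on the data.

\section{Regular data; a priori estimates and compactness}\label{s4}

By restricting $\mu_s^\pm$ to compact sets which exhaust $Q$ and mollifying, we find nonnegative functions $\lambda_j^\pm\in C_c^\infty(Q)$ such that
\begin{equation}\label{narrow}
\int_Q\vp\lambda_j^\pm\to\int_Q\vp\,d\mu_s^\pm\qquad\text{for all }\vp\in C(\overline Q).
\end{equation}
Put $f_j=T_j(f)$, $u_{0,j}=T_j(u_0)$ and $\mu_j=f_j+\lambda_j^+-\lambda_j^-$. These functions are bounded, and their $L^1$ norms are bounded uniformly in $j$. The operator $w\mapsto-\dive\tilde a(t,x,\nabla w)$ from $X$ to $X'$ is bounded, continuous, monotone and coercive. Hence, by \cite{L}, there is $v_j\in W$ with
\begin{equation}\label{app}
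(v_j)_t-\dive\sigma_j=\mu_j,\qquad v_j(0)=u_{0,j},\qquad\text{where }\sigma_j=\tilde a(t,x,\nabla v_j).
\end{equation}
Let $S'$ be Lipschitz and $\vp\in C^1(\overline Q)$, with either $S'(0)=0$ or $\vp\in C_c^1(Q)$. Write $Q_\tau=(0,\tau)\times\Omega$. Testing \eqref{app} with $S'(v_j)\vp$ and using the chain rule in $W$, we get, for $0<\tau\le T$,
\begin{multline}\label{id}
\Big[\int_\Omega S(v_j)\vp\Big]_{t=0}^{t=\tau}+\int_{Q_\tau}S''(v_j)\,\sigma_j\cdot\nabla v_j\;\vp\\
=\int_{Q_\tau}\Big(S(v_j)\vp_t-S'(v_j)\,\sigma_j\cdot\nabla\vp+S'(v_j)\mu_j\vp\Big).
\end{multline}

\begin{proposition}\label{comp}
There are a subsequence, not relabelled, and a function $v$ satisfying Definition \ref{def}\,{\rm(i)} such that, with $\sigma=\tilde a(t,x,\nabla v)$,
\begin{gather}
v_j\to v,\quad\nabla v_j\to\nabla v,\quad\sigma_j\to\sigma\qquad\text{a.e.\ and in }L^1(Q),\label{conv}\\
\int_Q|\nabla T_k(v)|^p\le Ck\qquad\text{for }k\ge1,\label{tk}\\
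\operatorname*{ess\,lim}_{\tau\to0}\|v(\tau)-u_0\|_{L^1(\Omega)}=0.\label{init}
\end{gather}
In particular,
\begin{equation}\label{dist}
v_t-\dive\sigma=f+\mu_s\qquad\text{in }\DD.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Estimates.} Take $S=\overline T_k$ and $\vp=1$ in \eqref{id}. By \eqref{at},
$$
\|v_j\|_{L^\infty(0,T;L^1(\Omega))}\le C,\qquad\int_Q|\nabla T_k(v_j)|^p\le Ck\quad\text{for }k\ge1 .
$$
The Gagliardo--Nirenberg inequality $\int_\Omega|w|^{p(N+1)/N}\le C\|w\|_{L^1(\Omega)}^{p/N}\int_\Omega|\nabla w|^p$, applied to $w=T_k(v_j(t))$, gives $|\{|v_j|\ge k\}|\le Ck^{1-p(N+1)/N}$. So, for $M\ge1$ and $k=M^{N/(N+1)}$,
\begin{equation}\label{marc}
|\{|\nabla v_j|>M\}|\le CkM^{-p}+Ck^{1-p(N+1)/N}\le CM^{-q_*}.
\end{equation}
Thus $v_j$ is bounded in $L^q(0,T;W^{1,q}_0(\Omega))$ for $1\le q<q_*$. As $q_*>p-1$, the sequence $\sigma_j$ is bounded in $L^r(Q)^N$ for some $r>1$. By \eqref{app}, $(v_j)_t$ is then bounded in $L^1(0,T;H^{-m}(\Omega))$ for $m>N/2+1$.

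Simon's theorem \cite[Corollary 4]{Si} states that, if $B_0\subset B\subset B_1$ are Banach spaces and the first embedding is compact, a sequence bounded in $L^q(0,T;B_0)$ with time derivatives bounded in $L^1(0,T;B_1)$ is relatively compact in $L^q(0,T;B)$. Hence a subsequence of $v_j$ converges to some $v$ in $L^1(Q)$ and a.e. Weak compactness and Fatou's lemma give (i) and \eqref{tk}.

\emph{Step 2. Gradients.} Let $P_{ij}=(\sigma_i-\sigma_j)\cdot(\nabla v_i-\nabla v_j)\ge0$. Subtracting two equations \eqref{app} and testing with $T_\eta(v_i-v_j)$, $\eta>0$, we obtain
\begin{multline}\label{cauchy}
\int_\Omega\overline T_\eta(v_i-v_j)(\tau)+\int_{Q_\tau\cap\{|v_i-v_j|<\eta\}}P_{ij}\\
\le\eta\big(\|u_{0,i}-u_{0,j}\|_{L^1(\Omega)}+\|\mu_i-\mu_j\|_{L^1(Q_\tau)}\big)\le C\eta .
\end{multline}
Given $0<\kappa<M$, let $\gamma(t,x)$ be the minimum of $(\tilde a(t,x,\xi)-\tilde a(t,x,\xi'))\cdot(\xi-\xi')$ over the compact set where $|\xi|,|\xi'|\le M$ and $|\xi-\xi'|\ge\kappa$. Then $\gamma$ is measurable and positive a.e. By \eqref{marc} and \eqref{cauchy}, for $M\ge1$ and $s>0$,
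$$
|\{|\nabla v_i-\nabla v_j|\ge\kappa\}|\le CM^{-q_*}+|\{\gamma\le s\}|+\frac{C\eta}{s}+|\{|v_i-v_j|\ge\eta\}| .
$$
Choosing in turn $M$ large, $s$ small, $\eta$ small and $i,j$ large, we see that $\nabla v_j$ is a Cauchy sequence in measure. Along a further subsequence $\nabla v_j$ and $\sigma_j$ converge a.e. By Step 1 and Vitali's theorem they also converge in $L^1(Q)$, and so the limits are $\nabla v$ and $\sigma$. This proves \eqref{conv}, and \eqref{dist} follows from \eqref{app}.

\emph{Step 3. Initial datum.} Divide \eqref{cauchy} by $\eta$, let $\eta\to0$, and then let $i\to\infty$, using Fatou's lemma and \eqref{narrow}. For a.e.\ $\tau$ and all $j$,
$$
\|v(\tau)-v_j(\tau)\|_{L^1(\Omega)}\le\|u_0-u_{0,j}\|_{L^1(\Omega)}+\int_{Q_\tau}\big(|f|+|\mu_j|\big)+|\mu_s|\big((0,\tau]\times\Omega\big).
$$
Since $v_j(\tau)\to u_{0,j}$ in $L^2(\Omega)$ as $\tau\to0$, the essential upper limit of $\|v(\tau)-u_0\|_{L^1(\Omega)}$ is at most $2\|u_0-u_{0,j}\|_{L^1(\Omega)}$. Letting $j\to\infty$ gives \eqref{init}.
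\end{proof}

We need one more estimate, an upper bound for the energy at high levels. By \eqref{at}, the functions
$$
e_{n,j}^\pm=\frac1n\,(\sigma_j\cdot\nabla v_j+h)\,\chi_{\{n<\pm v_j<2n\}}
$$
are nonnegative.

\begin{lemma}\label{energy}
There are numbers $\eps_n\to0$ such that, for all $n,j$ and all nonnegative $\vp\in C^1(\overline Q)$,
\begin{equation}\label{en}
\int_Qe_{n,j}^\pm\,\vp\le\int_Q\lambda_j^\pm\vp+\eps_n\|\vp\|_{C^1}.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{id} with $\tau=T$, $S(0)=0$ and $S'(s)=\frac1nT_n((s-n)^+)$. Then $S''=\frac1n\chi_{(n,2n)}$, $0\le S'\le\chi_{(n,\infty)}$ and $0\le S(s)\le|s|\chi_{(n,\infty)}(s)$. The term at $t=T$ and the term containing $\lambda_j^-$ have the favourable sign and can be dropped. This gives \eqref{en} for the sign $+$, with
$$
\eps_n=\frac1n\int_Qh+\int_{\{|u_0|>n\}}|u_0|+\sup_j\int_{\{|v_j|>n\}}\big(|v_j|+|\sigma_j|+|f|\big).
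$$
We have $\eps_n\to0$, because $v_j$ and $\sigma_j$ converge in $L^1(Q)$ and $|\{|v_j|>n\}|\le C/n$. For the sign $-$, replace $S(s)$ by $S(-s)$.
\end{proof}

\section{Vanishing of the defect}\label{s5}

The next lemma is a chain rule for equations with a measure on the right-hand side. It bounds the contribution of the measure without identifying it, and for this reason no precise representative of $z$ is required.

\begin{lemma}\label{chain}
Let $z\in X\cap L^\infty(Q)$, $F\in L^{p'}(Q)^N$, $w\in L^1(Q)$ and $r\in M(Q)$ satisfy $z_t-\dive F-w=r$ in $\DD$. Then, for every $S\in W^{2,\infty}(\R)$, the distribution
$$
D=S(z)_t-\dive\big(S'(z)F\big)+F\cdot\nabla S'(z)-S'(z)w
$$
belongs to $M(Q)$, and $|D|\le\|S'\|_\infty|r|$.
\end{lemma}

\begin{proof}
Fix $\vp\in C_c^\infty(Q)$, and let the subscript $\rho$ denote mollification in $(t,x)$ with a small radius $\rho$. Near $\supp\vp$ we have $(z_\rho)_t-\dive F_\rho-w_\rho=r_\rho$ pointwise. Multiplying by $S'(z_\rho)\vp$, we get
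$$
\int_Q\Big(-S(z_\rho)\vp_t+S'(z_\rho)F_\rho\cdot\nabla\vp+F_\rho\cdot\nabla S'(z_\rho)\,\vp-S'(z_\rho)w_\rho\vp\Big)=\int_QS'(z_\rho)\,r_\rho\,\vp .
$$
Let $\rho\to0$. Near $\supp\vp$ we have $z_\rho\to z$ a.e., $F_\rho\to F$ in $L^{p'}$ and $w_\rho\to w$ in $L^1$. Moreover $\nabla S'(z_\rho)$ is bounded in $L^p$, so it converges weakly in $L^p$ to $\nabla S'(z)$. Hence the left-hand side tends to $\langle D,\vp\rangle$. The right-hand side is at most $\|S'\|_\infty\int_Q|\vp|_\rho\,d|r|$ in absolute value. Therefore $|\langle D,\vp\rangle|\le\|S'\|_\infty\int_Q|\vp|\,d|r|$.
\end{proof}

We shall use the functions
$$
H_n(s)=\min\big\{1,(2-|s|/n)^+\big\},\qquad H_n'=\frac1n\big(\chi_{(-2n,-n)}-\chi_{(n,2n)}\big).
$$
Their primitives $\Hb$ are bounded and nondecreasing, and $\Hb(s)=s$ for $|s|\le n$.

\begin{theorem}\label{key}
Let $v$ and $\sigma$ be given by Proposition \ref{comp}. For every $S$ as in Definition \ref{def},
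\begin{equation}\label{interior}
S(v)_t-\dive\big(S'(v)\sigma\big)+S''(v)\,\sigma\cdot\nabla v=S'(v)f\qquad\text{in }\DD.
\end{equation}
\end{theorem}

\begin{proof}
Let $D$ be the difference between the two sides of \eqref{interior}. Since $S'$ has compact support, \eqref{at} and \eqref{tk} give
\begin{equation}\label{reg}
S(v)\in X\cap L^\infty(Q),\qquad S'(v)\sigma\in L^{p'}(Q)^N,\qquad S''(v)\,\sigma\cdot\nabla v\in L^1(Q).
\end{equation}
The same holds with $\Hb$ in place of $S$.

\emph{Step 1. The equation of $\Hb(v)$.} By \eqref{id},
$$
\Hb(v_j)_t-\dive\big(H_n(v_j)\sigma_j\big)-H_n(v_j)f_j=r_{n,j}\qquad\text{in }\DD,
$$
where $r_{n,j}=H_n(v_j)(\lambda_j^+-\lambda_j^-)-H_n'(v_j)\,\sigma_j\cdot\nabla v_j$. We have
$$
|r_{n,j}|\le\lambda_j^++\lambda_j^-+e_{n,j}^++e_{n,j}^-+\frac hn .
$$
So, by Lemma \ref{energy} and since $\frac1n\int_Qh\le\eps_n$,
$$
\int_Q|r_{n,j}|\,\vp\le2\int_Q(\lambda_j^++\lambda_j^-)\,\vp+3\eps_n\|\vp\|_{C^1}\qquad\text{for }0\le\vp\in C^1(\overline Q).
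$$
In particular $r_{n,j}$ is bounded in $L^1(Q)$. Let $j\to\infty$ with $n$ fixed. By \eqref{conv}, $r_{n,j}$ converges in $\DD$, and hence weakly$^*$ in $M(Q)$, to
\begin{equation}\label{eqn}
r_n=\Hb(v)_t-\dive\big(H_n(v)\sigma\big)-H_n(v)f .
\end{equation}
By \eqref{narrow} and the lower semicontinuity of the total variation,
\begin{equation}\label{rn}
\int_Q\vp\,d|r_n|\le2\int_Q\vp\,d|\mu_s|+3\eps_n\|\vp\|_{C^1}\qquad\text{for }0\le\vp\in C_c^\infty(Q).
\end{equation}

\emph{Step 2. Domination of $D$.} Take any $n$ with $\supp S'\subset[-n,n]$, and apply Lemma \ref{chain} to \eqref{eqn}, with
$$
z=\Hb(v),\qquad F=H_n(v)\sigma,\qquad w=H_n(v)f .
$$
We have $S(z)=S(v)$ and $S'(z)=S'(v)$. Also, $H_n(v)=1$ on $\{|v|\le n\}$, while $S'(v)$ and $\nabla S'(v)$ vanish a.e.\ outside this set. Hence the distribution in Lemma \ref{chain} is exactly $D$, whatever the value of $n$. Thus $D\in M(Q)$ and $|D|\le\|S'\|_\infty|r_n|$ for all large $n$. Letting $n\to\infty$ in \eqref{rn}, we conclude that
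\begin{equation}\label{dom}
|D|\le2\|S'\|_\infty|\mu_s| .
\end{equation}

\emph{Step 3. Conclusion.} Let $E$ be a set of zero capacity on which $\mu_s$ is concentrated. By \eqref{dom}, $|D|(Q\setminus E)=0$. By \eqref{reg} and Lemma \ref{diffuse}, $|D|(E)=0$. Hence $D=0$.
\end{proof}

\section{Proof of the existence theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Set $u=v+g$, so that $\sigma=a(t,x,\nabla u)-G$. Property (i) of Definition \ref{def} is part of Proposition \ref{comp}.

\emph{Step 1. Proof of \eqref{ren}.} We only have to enlarge the class of test functions in \eqref{interior}. Put $F=S'(v)\sigma$ and $w=S'(v)f-S''(v)\sigma\cdot\nabla v$. By \eqref{interior} and \eqref{init}, for a.e.\ $t$,
$$
\int_\Omega\big(S(v(t))-S(u_0)\big)\phi=\int_{Q_t}\big(w\phi-F\cdot\nabla\phi\big)\qquad\text{for all }\phi\in C_c^\infty(\Omega).
$$
The exceptional set of times can be taken independent of $\phi$, by separability. The identity extends to every $\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$, since such a function is a limit, in $W^{1,p}_0(\Omega)$ and a.e., of a uniformly bounded sequence in $C_c^\infty(\Omega)$.

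Let $\vp\in W\cap L^\infty(Q)$ with $\vp(T)=0$. Extend it by zero for $t>T$, and set $\vp^\delta(t)=\frac1\delta\int_t^{t+\delta}\vp$. Then $\vp^\delta_t\in X\cap L^\infty(Q)$ and $\vp^\delta(T)=0$. Choose $\phi=-\vp^\delta_t(t)$ and integrate over $t\in(0,T)$. Fubini's theorem gives
$$
-\int_\Omega S(u_0)\vp^\delta(0)-\int_QS(v)\vp^\delta_t=\int_Q\big(w\vp^\delta-F\cdot\nabla\vp^\delta\big).
$$
As $\delta\to0$, the functions $\vp^\delta$ stay uniformly bounded and tend to $\vp$ in $X$, and $\vp^\delta(0)\to\vp(0)$ in $L^2(\Omega)$. Because $\vp(T)=0$, we also have $\vp^\delta_t=(\vp_t)^\delta\to\vp_t$ in $X'$. By \eqref{reg} we can pass to the limit. Substituting $\sigma=a(t,x,\nabla u)-G$ gives \eqref{ren}.

\emph{Step 2. Proof of \eqref{rec}.} Let
$$
e_n^\pm=\frac1n\,(\sigma\cdot\nabla v+h)\,\chi_{\{n<\pm v<2n\}} .
$$
By \eqref{conv}, $0\le e_n^\pm\le\liminf_je_{n,j}^\pm$ a.e. Fatou's lemma, \eqref{en} and \eqref{narrow} give
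$$
\int_Qe_n^\pm\vp\le\int_Q\vp\,d\mu_s^\pm+\eps_n\|\vp\|_{C^1}\qquad\text{for }0\le\vp\in C^1(\overline Q).
$$
So the sequences $e_n^\pm$ are bounded in the dual of $C(\overline Q)$. If they converge weakly$^*$ to $\nu^\pm$ along a common subsequence, then $0\le\nu^\pm\le\mu_s^\pm$ as measures on $\overline Q$. In particular $\nu^\pm$ have no mass on $\partial Q$.

Now \eqref{interior} with $S=\Hb$ reads
$$
\Hb(v)_t-\dive\big(H_n(v)\sigma\big)-H_n(v)f=e_n^+-e_n^-+H_n'(v)h,
$$
and $|H_n'(v)h|\le h/n$. Letting $n\to\infty$ and comparing with \eqref{dist}, we find $\mu_s^+-\mu_s^-=\nu^+-\nu^-$. Thus $\mu_s^+-\nu^+=\mu_s^--\nu^-$ is a nonnegative measure lying below both $\mu_s^+$ and $\mu_s^-$. These are mutually singular, so $\nu^\pm=\mu_s^\pm$. It follows that the whole sequences converge:
$$
\int_Qe_n^\pm\vp\to\int_Q\vp\,d\mu_s^\pm\qquad\text{for all }\vp\in C(\overline Q).
$$
Finally, $\nabla v=0$ a.e.\ on $\{|v|=n\}$, so \eqref{tk} gives
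$$
\Big\|\frac1n\,a(t,x,\nabla u)\cdot\nabla v\,\chi_{\{n\le\pm v<2n\}}-e_n^\pm\Big\|_{L^1(Q)}\le\frac1n\Big(\|h\|_{L^1(Q)}+Cn^{1/p}\|G\|_{L^{p'}(Q)}\Big).
$$
The right-hand side tends to zero, and \eqref{rec} follows.
\end{proof}

\end{document}
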